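# Classification of Local Spectral Transformations of Skew Orthogonal Polynomials

Claude

*Autonomous unpublished manuscript*

**Abstract.** The finite-term spectral transformations of skew orthogonal polynomials that are compatible with the discrete Pfaff lattice are classified. Two families are connected by such a transformation if and only if their skew inner products agree up to rational multipliers and a form of finite rank. Outside an explicit exceptional class, three elementary transformations generate all the others, and the least possible number of terms is determined. As applications, we decide when the Lax pair in $1+1$ dimension can be made local, and which pairs of orthogonal or symplectic ensembles are connected.

*Mathematics Subject Classification:* 42C05; 37K35; 37K60; 15B52.

## 1 Introduction

The Christoffel and Geronimus transformations of ordinary orthogonal polynomials (OPs) are finite-term formulas, and together they form the Lax pair of the discrete time Toda equation [16]. They are also known to be exhaustive. They generate all linear spectral transformations [17], and a nondegenerate finite-term relation between two families of OPs forces the two functionals to differ by a rational factor [15]. Darboux transformations of the KP hierarchy have a similar description in the Sato Grassmannian [3, 7].

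Less is known for skew orthogonal polynomials (SOPs), which arise in random matrix theory [6] and are the wave functions of the Pfaff lattice [1]. Miki, Goda and Tsujimoto [13] found the skew-Christoffel transformation and derived a discrete Pfaff lattice from it. Their formula for the even SOPs involves all lower degrees, and their system in $1+1$ dimension is non-local. Li and Yu [10] rewrote the transformation with two terms on each side, and pointed out the difficulty of finding a Geronimus counterpart. Related constructions are known for planar ensembles [2], ratios of characteristic polynomials [4], the coupled KP hierarchy [9] and multiple skew orthogonality [11]. To our knowledge, none of these works determines which pairs of families admit a finite-term relation.

We solve this problem. The arguments for OPs do not apply, because SOPs have no three-term recurrence: every sequence of monic polynomials of degrees $0,1,2,\dots$ is a sequence of SOPs. What replaces the recurrence is the requirement that the relation survive the discrete time evolution. Under this requirement, and assuming only that the SOPs exist, we show that a relation at a single high degree already forces the two skew inner products to be rationally related modulo finite rank.

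Section 2 introduces the elementary transformations and states the main result, Theorem 2.5. It is proved in Section 3. In Section 4, the shortest relations are determined. Section 5 treats the Lax pair in $1+1$ dimension and the random matrix ensembles, and Section 6 contains concluding remarks.

## 2 Skew orthogonal polynomials and their transformations

We work over $\mathbb C$ and write $P_a$ for the space of polynomials of degree less than $a$.

**Definition 2.1.** A *skew inner product* is a skew-symmetric bilinear form $\mu$ on $\mathbb C[z]$. It is *regular* if all the Pfaffians $\operatorname{Pf}(\mu(z^i,z^j))_{0\le i,j<2n}$ are nonzero. Equivalently, there are monic polynomials $q_n$ of degree $n$, the SOPs, such that
$$\mu(q_{2m},q_{2n+1})=r_n\delta_{mn},\quad r_n\ne0,\qquad \mu(q_{2m},q_{2n})=\mu(q_{2m+1},q_{2n+1})=0 .$$

A second skew inner product is denoted by $\nu$, and the objects attached to it carry a star. For a polynomial $\rho$ we put $\mu^\rho(f,g)=\mu(\rho f,\rho g)$. For $a\ge0$ we define the *window*
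$$V_{a,b}=\{f\in P_b:\ \mu(f,P_a)=0\}.$$
It is zero if $b<a$. If $b>a$, it is spanned by $b-a$ SOPs: by $q_a,\dots,q_{b-1}$ for even $a$, and by $q_{a-1},q_{a+1},\dots,q_{b-1}$ for odd $a$.

For a linear functional $\alpha$ put
$$Q_n^\alpha(z)=\sum_{k<n}\frac{\alpha(q_{2k})q_{2k+1}(z)-\alpha(q_{2k+1})q_{2k}(z)}{r_k}.$$
Then $\mu(g,Q_n^\alpha)=\alpha(g)$ for $g\in P_{2n}$, and $\beta(Q_n^\alpha)=-\alpha(Q_n^\beta)$. The skew-Christoffel transformation of [13] is the following.

**(C)** Let $\nu=\mu^{z-\lambda}$, with $q_{2n}(\lambda)\ne0$ for all $n$, and let $\delta_\lambda$ be evaluation at $\lambda$. Then
$$(z-\lambda)q^*_{2n}=\frac{r_n}{q_{2n}(\lambda)}Q_{n+1}^{\delta_\lambda},\qquad (z-\lambda)q_{2n+1}^*=q_{2n+2}-\frac{q_{2n+2}(\lambda)}{q_{2n}(\lambda)}q_{2n}.$$

We need two more elementary transformations. They are close in spirit to constructions in [4, 9], and we record them to make the classification explicit.

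**Proposition 2.2.** *Let $\mu$ be regular.*

**(G)** *Let $\nu^{z-\lambda}=\mu$. Such a $\nu$ is specified by the arbitrary functional $\gamma(f)=\nu(1,(z-\lambda)f)$. It is regular if and only if all $\gamma_n=\gamma(q_{2n})$ are nonzero. Then $q_0^*=1$, $q_1^*=z-\lambda$, and for $n\ge1$*
$$q_{2n}^*=\frac{r_{n-1}}{\gamma_{n-1}}\bigl(1+(z-\lambda)Q_n^\gamma\bigr),\qquad q_{2n+1}^*=(z-\lambda)\Bigl(q_{2n}-\frac{\gamma_n}{\gamma_{n-1}}q_{2n-2}\Bigr).$$

**(U)** *Let $\nu(f,g)=\mu(f,g)+\alpha(f)\beta(g)-\beta(f)\alpha(g)$ with arbitrary functionals $\alpha,\beta$. It is regular if and only if all $\Delta_n=1+\beta(Q_n^\alpha)$ are nonzero. Then*
$$q_j^*=q_j+\frac{\alpha(q_j)Q_n^\beta-\beta(q_j)Q_n^\alpha}{\Delta_n},\qquad j=2n,\ 2n+1 .$$

*Proof.* In case (G) we have
$$\nu\bigl(c+(z-\lambda)f,\ c'+(z-\lambda)g\bigr)=\mu(f,g)+c\gamma(g)-c'\gamma(f).$$
In case (U) the displayed polynomials satisfy $\alpha(q_j^*)=\alpha(q_j)/\Delta_n$ and $\beta(q_j^*)=\beta(q_j)/\Delta_n$. Substitution shows in both cases that $q_{2n}^*,q_{2n+1}^*$ are monic and $\nu$-orthogonal to $P_{2n}$, as long as the denominators are nonzero. Their pairings are $r_0^*=\gamma_0$ and $r_n^*=r_{n-1}\gamma_n/\gamma_{n-1}$ in case (G), and $r_n^*=r_n\Delta_{n+1}/\Delta_n$ in case (U). The product $\nu$ is regular exactly when no $r_n^*$ vanishes. ∎

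Iterating (C) with arbitrary parameters gives the products $\mu^\rho$, that is, all discrete time evolutions of $\mu$. We call $\rho$ *admissible* if $\mu^\rho$ and $\nu^\rho$ are both regular, and denote their SOPs by $q_n^\rho$ and $q_n^{*\rho}$.

**Definition 2.3.** The products $\mu,\nu$ satisfy a *local relation of size $(J,d)$ at level $n$* if, for every admissible $\rho$, there are polynomials $\varphi_j,\psi_j$ of degree at most $d$ such that
$$\sum_{j=0}^{J-1}\varphi_j(z)\,q^\rho_{2n+j}(z)=\sum_{j=0}^{J-1}\psi_j(z)\,q^{*\rho}_{2n+j}(z)\ne0 .$$
The coefficients may depend on $\rho$ in any way.

A large supply of such relations comes from the bilinear form
$$\omega(f,g)=\nu(\sigma_1f,\sigma_2g)-\mu(\pi_1f,\pi_2g),\tag{2.1}$$
where $\pi_i,\sigma_i$ are nonzero polynomials of degrees $m_i,l_i$.

**Proposition 2.4.** *Suppose that $\omega$ has finite rank $r$, and put*
$$N=m_1+l_2+r+1,\qquad N^*=m_2+l_1+r+1 .$$
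*For every admissible $\rho$ and every $a\ge0$, the windows of $\mu^\rho$ and $\nu^\rho$ contain nonzero polynomials $v\in V_{a+m_2,\,a+m_2+N}$ and $v^*\in V^*_{a+l_2,\,a+l_2+N^*}$ with*
$$\sigma_1v=\pi_1v^*.$$

*Proof.* Passing to $\mu^\rho,\nu^\rho$ does not increase the rank of $\omega$, so we may take $\rho=1$. Put $\kappa=m_2+l_2+r$. The requirements
$$\mu(\pi_1f,P_{a+m_2})=0,\qquad \nu(\sigma_1f,P_{l_2})=0,\qquad \omega(f,\cdot)=0$$
are at most $a+\kappa$ linear conditions, so they have a solution $f\ne0$ of degree at most $a+\kappa$. They imply $\nu(\sigma_1f,\sigma_2P_a)=0$. Since $P_{a+l_2}=\sigma_2P_a\oplus P_{l_2}$, we may take $v=\pi_1f$ and $v^*=\sigma_1f$. ∎

For (C) we get $N=N^*=2$, and these are the relations of Li and Yu [10].

To state the converse, let $x$ and $y$ act on bilinear forms by $(x\omega)(f,g)=\omega(zf,g)$ and $(y\omega)(f,g)=\omega(f,zg)$. Write $\omega\equiv\omega'$ if $\omega-\omega'$ has finite rank. Nonzero ideals of $\mathbb C[z]$ have finite codimension, so nonzero polynomials in $x$, or in $y$, act bijectively modulo finite rank. Hence rational functions $R(x)$ and $R(y)$ act as well, and the two actions commute. The form (2.1) has finite rank exactly when
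$$\nu\equiv R_1(x)R_2(y)\mu,\qquad R_i=\pi_i/\sigma_i .\tag{2.2}$$

We call a rational function $S$ *self-adjoint* if $S(x)\mu\equiv S(y)\mu$. We call $\mu$ *exceptional* if some nonconstant $S$ is self-adjoint.

**Theorem 2.5.** *For regular skew inner products $\mu$ and $\nu$, the following are equivalent.*

(a) *For some $J,d$, they satisfy a local relation of size $(J,d)$ at every level.*

(b) *For some $J,d$, they satisfy a local relation of size $(J,d)$ at one level $n\ge(J+5)(2d+2)^{2d+2}$.*

(c) *The form (2.1) has finite rank for some nonzero polynomials $\pi_1,\pi_2,\sigma_1,\sigma_2$.*

(d) *$\nu\equiv R(x)R(y)S(x)\mu$ for some nonzero rational functions $R,S$, with $S$ self-adjoint.*

*If $\mu$ is not exceptional, these conditions say that $\nu^\sigma-\mu^\pi$ has finite rank for some nonzero polynomials $\pi,\sigma$. In that case $\nu$ is obtained from $\mu$ by a constant factor and finitely many transformations (C), (U) and (G).*

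In the last statement the three transformations are understood as operations on skew inner products, and the intermediate products need not be regular. The next two examples show that neither the time evolution nor the factor $S$ can be omitted.

**Example 2.6.** Let $\mu,\nu$ have tridiagonal moment matrices with $\mu(z^i,z^{i+1})=1$ and $\nu(z^i,z^{i+1})=i+1$. Both are regular. If $\deg\rho\le k$, then $z^{2n+k+1}$ lies in the window $V_{2n,2n+k+2}$ of both $\mu^\rho$ and $\nu^\rho$. If $\rho=z^t$, one can take $q^\rho_{2n+1}=q^{*\rho}_{2n+1}=z^{2n+1}$ for all $t$.

Yet (c) fails. Indeed, $\omega(z^i,z^j)$ is always a band matrix with unbounded entries, so it has infinite rank. Thus Definition 2.3 cannot be restricted to $\rho$ of bounded degree, or to a single discrete time.

**Example 2.7.** Put $\mu(z^i,z^j)=\sum_{k=i}^{j-1}u_ku_{i+j-1-k}$ for $i<j$. The Pfaffian of order $2n$ is quadratic in $u_{2n-2}$, with the Pfaffian of order $2n-2$ as leading coefficient. So $\mu$ is regular for generic $u_k$. The form $(y-x)\mu$ has moments $2u_iu_j$, so every rational function is self-adjoint.

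For all but countably many $c$, the product $\nu=\bigl(\frac{x+y}{2}-c\bigr)\mu$ is regular, and it satisfies (d) with $R=1$, $S=z-c$. It is not equivalent to any $R(x)R(y)\mu\equiv R(x)^2\mu$, because $z-c$ is not a square.

## 3 Classification of local spectral transformations

We first replace the discrete times by the formal times of the Pfaff lattice [1]. Let $\mathcal K$ be the fraction field of $\mathbb C[[t_1,t_2,\dots]]$, and put $\rho_t=\exp\sum_kt_kz^k$. Define $\mu_t(f,g)=\mu(\rho_tf,\rho_tg)$ by termwise expansion, and extend it $\mathcal K$-bilinearly to $\mathcal K[z]$. Define $\nu_t$ and $\omega_t$ in the same way. The products $\mu_t,\nu_t$ are regular, as one sees at $t=0$. In this section, windows, the spaces $P_a$ and dimensions are taken over $\mathcal K$ unless stated otherwise.

**Lemma 3.1.** *Fix windows $V,V^*$ by their indices, and fix finitely many $p_i,p_i^*\in\mathbb C[z]$. If $X=\sum p_iV$ and $X^*=\sum p_i^*V^*$ intersect nontrivially for every admissible $\rho$, then they do so over $\mathcal K$.*

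*Proof.* The dimensions of $X$, $X^*$ and $X+X^*$ are ranks of matrices whose entries are polynomials in the moments divided by products of the Pfaffians in Definition 2.1. Write $\rho_t=1+\sum\rho_kz^k$ and use the $\rho_k$ as coordinates in place of the $t_k$.

Setting $\rho_k=0$ for $k>K$ turns each moment into a polynomial in $\rho_1,\dots,\rho_K$. For large $K$ this keeps any finitely many nonzero minors nonzero, and it keeps all the Pfaffians nonzero. Countably many nonzero polynomials are simultaneously nonzero at some point of $\mathbb C^K$. So there is an admissible $\rho$ at which the three dimensions equal their values over $\mathcal K$. ∎

Put $\partial_k=\partial/\partial t_k$ and $D_k=\partial_k+z^k$. These operators commute with each other and with multiplication by $\mathbb C[z]$, and
$$\partial_k\,\mu_t(f,g)=\mu_t(D_kf,g)+\mu_t(f,D_kg).\tag{3.1}$$
With the Miwa shift [14] $\theta(\lambda)=\exp\sum_k\lambda^k\partial_k/k=\sum_k\theta_k\lambda^k$, define operators $H_k$ and $E_k$ by
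$$\sum_{k\ge0}H_k\lambda^k=H(\lambda)=\exp\sum_k\frac{\lambda^kD_k}{k}=\frac{\theta(\lambda)}{1-\lambda z},\qquad \sum_{k\ge0}E_k\lambda^k=H(\lambda)^{-1}.$$
They are polynomials in the $D_j$, and $E_1=-D_1$. Their use is that $H_k$ moves the upper end of a window, and $E_k$ the lower end, while the other end moves by at most one.

**Lemma 3.2.** *Let $f\ne0$ and $\mu_t(f,P_a)=0$.*

(i) *$H_kf$ and $D_kf$ have degree $\deg f+k$ and the same leading coefficient as $f$. Also $\deg E_kf\le\deg f+1$.*

(ii) *$\mu_t(H_kf,P_{a-1})=0$ for every $k$.*

(iii) *For $k\le a$, both $D_kf$ and $E_kf$ are orthogonal to $P_{a-k}$, and $\mu_t(E_kf,z^{a-k})=\mu_t(f,z^a)$.*

*Proof.* Part (i) follows from the definitions, and the claim on $D_kf$ in (iii) follows from (3.1). Exponentiating (3.1) gives $\theta(\lambda)\mu_t(f,g)=\mu_t(H(\lambda)f,H(\lambda)g)$. Hence, for $g\in\mathbb C[z]$,
$$\mu_t(H(\lambda)f,g)=\theta(\lambda)\,\mu_t\bigl(f,(1-\lambda z)g\bigr),\qquad \mu_t(H(\lambda)^{-1}f,g)=\theta(\lambda)^{-1}\mu_t\Bigl(f,\frac g{1-\lambda z}\Bigr).$$
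It remains to compare coefficients of $\lambda^k$. ∎

**Lemma 3.3.** (i) *Let $\mathcal N\subset\mathcal K[z]^s$ be a $\mathcal K$-subspace with $\dim(\mathcal N\cap P_b^s)\le eb+O(1)$. If $u^1,\dots,u^p\in\mathcal K[z]^s$ are independent over $\mathcal K(z)$ and all $H_ku^j$ lie in $\mathcal N$, then $p\le e$.*

(ii) *Let $\mathcal Y\subset\mathcal K(z)^s$ be a $\mathcal K(z)$-subspace. Suppose that each $D_k$ maps some spanning set of $\mathcal Y$ into $\mathcal Y$. Then the reduced echelon basis of $\mathcal Y$ lies in $\mathbb C(z)^s$.*

*Proof.* (i) The operator $\Theta=\sum_kz^{-k}\theta_k$ is the exponential of a degree-lowering derivation, so it is an automorphism of the field $\mathcal K((z^{-1}))$. Hence the $\Theta u^j$ are independent over this field. From $H_k=\sum_{i\le k}z^{k-i}\theta_i$ we get $H_ku^j=z^k\Theta u^j+O(z^B)$, where $B=\max\deg u^j$.

For $g_j=\sum_kg_{jk}z^k\in\mathcal K[z]$, consider the $\mathcal K$-linear map
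$$(g_1,\dots,g_p)\mapsto\sum_{j,k}g_{jk}H_ku^j=\sum_jg_j\,\Theta u^j+O(z^B).$$
By Cramer's rule, $\deg\sum_jg_j\Theta u^j\ge\max\deg g_j-O(1)$, so its kernel is finite-dimensional. It sends $P_b^p$ into $\mathcal N\cap P^s_{b+B}$. Therefore $pb\le eb+O(1)$.

(ii) By the Leibniz rule, $\mathcal Y$ is stable under each $\partial_k$. A derivative of an echelon basis vector lies in $\mathcal Y$ and has zero pivot coordinates, so it is zero. The common constants of the $\partial_k$ in $\mathcal K$ are $\mathbb C$, as one sees by comparing lowest monomials in $G\,t_k\partial_kF=F\,t_k\partial_kG$. So their common constants in $\mathcal K(z)$ are $\mathbb C(z)$. ∎

These lemmas already settle relations of the special form $\sigma_1v=\pi_1v^*$.

**Proposition 3.4.** *Let $\mu,\nu$ be regular and let $\pi_1,\sigma_1\in\mathbb C[z]$ be nonzero. Put*
$$\mathcal G=\{(g,g^*)\in\mathcal K[z]^2:\ \mu_t(\pi_1f,g)=\nu_t(\sigma_1f,g^*)\ \text{for all } f\}.$$

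(i) *If some $f\ne0$ with $\deg f<2a-2$ satisfies $\mu_t(\pi_1f,P_a)=\nu_t(\sigma_1f,P_a)=0$, then $\mathcal G\ne0$.*

(ii) *If $\mathcal G\ne0$, then there are coprime nonzero $\pi_2,\sigma_2\in\mathbb C[z]$ such that the form (2.1) has finite rank and*
$$\mathcal G=\{(\pi_2h,\sigma_2h):\ h\in\mathcal K[z],\ \omega_t(\cdot,h)=0\}.\tag{3.2}$$

*Proof.* (i) Consider the $2a-2$ functionals $\mu_t(\pi_1\,\cdot\,,z^j)$ and $\nu_t(\sigma_1\,\cdot\,,z^j)$ with $j<a-1$. By Lemma 3.2 their common kernel contains the $H_kf$, hence a polynomial of every degree $\ge\deg f$. So its codimension is at most $\deg f<2a-2$. The functionals are therefore dependent, and a dependence is a nonzero element of $\mathcal G$.

(ii) By (3.1), $\mathcal G$ is stable under all $D_k$, hence under all $H_k$. In particular it is infinite-dimensional. Since $\nu_t$ is nondegenerate, the elements with $g=0$ form a space of dimension at most $\deg\sigma_1$. Similarly, those with $g^*=0$ form a space of dimension at most $\deg\pi_1$. Thus $\dim(\mathcal G\cap P_b^2)\le b+O(1)$.

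By Lemma 3.3, $\mathcal G$ spans a line over $\mathcal K(z)$, generated by a coprime pair $(\pi_2,\sigma_2)\in\mathbb C[z]^2$. Neither entry is zero, because $\mathcal G$ is infinite-dimensional. This gives (3.2).

The space of $h$ in (3.2) is nonzero and stable under the $H_k$, so it has finite codimension. Hence $\omega_t$ has finite rank. Setting $t=0$ in its minors shows that $\omega$ has finite rank. ∎

We turn to general relations. Fix $d$ and put $s=2d+2$. Let $\mathcal U_{a,b}$ be the space of vectors
$$u=(v_0,\dots,v_d,v_0^*,\dots,v_d^*),\qquad v_i\in V_{a,b},\quad v_i^*\in V_{a,b}^*,\qquad \sum z^iv_i=\sum z^iv_i^* .$$
We denote the common value of the two sums by $\operatorname{val}(u)$. The *top vector* of $u\in\mathcal U_{a,b}$ consists of the coefficients of $z^{b-1}$ in its components. Its *bottom vector* consists of the pairings $\mu_t(v_i,z^a)$ and $\nu_t(v_i^*,z^a)$. These vectors form spaces of dimensions
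$$h^+(a,b)=\dim\mathcal U_{a,b}/\mathcal U_{a,b-1},\qquad h^-(a,b)=\dim\mathcal U_{a,b}/\mathcal U_{a+1,b},$$
both at most $s$. Applying $H_k$ and $E_k$ componentwise, we obtain from Lemma 3.2
$$h^+(a,b)\le h^+(a-1,b+k)\quad(a\ge1,\ k\ge0),\qquad h^-(a,b)\le h^-(a-k,b+1)\quad(0\le k\le a).\tag{3.3}$$
The next lemma carries relations from one level to all the others without making them longer.

**Lemma 3.5.** *Let $e\ge1$, $M\ge0$, $A\ge0$ and $L=e(M+1)+1$. Assume that $h^\pm(a,b)\le e$ whenever $a\ge A$ and $b\le a+L+2$. Assume also that $h^+$ or $h^-$ equals $e$ at some $(a,b)$ with $a\ge A+L$ and $b\le a+M$. Put $\mathcal N_a=\sum_{c\ge a}\mathcal U_{c,c+L}$. Then, for all $a\ge A$:*

(i) *$h^+(a,a+L)=h^-(a,a+L)=e$;*

(ii) *$\mathcal U_{a,b}\subset\mathcal N_a$, provided that $h^+(a,c)\le e$ for all $c\le b$;*

(iii) *$\mathcal N_a=\mathcal N_{a+1}+D_1\mathcal N_{a+1}$;*

(iv) *$\dim(\mathcal N_a\cap P_b^s)\le eb+O(1)$.*

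*Proof.* (i) Define
$$\delta(a,b)=e(b-a+1)-\dim\mathcal U_{a,b}=\sum_{c=a}^b\bigl(e-h^+(a,c)\bigr)=\sum_{c=a}^b\bigl(e-h^-(c,b)\bigr).$$
For $a\ge A$ and $b\le a+L+2$ all the terms are nonnegative, so $\delta$ does not increase when the window shrinks. Call $a\ge A$ *good* if $\delta(a,a+L)<L$.

A good index exists. If $h^+(a,b)=e$ at the pair in the hypothesis, then by (3.3) the first sum for $\delta(a-1,a-1+L)$ has at most $M+1$ nonzero terms, each at most $e$. If $h^-(a,b)=e$, the same is true of the second sum for $\delta(b+1-L,b+1)$.

Let $a$ be good. The first sum for $\delta(a+1,a+L)$ has $L$ terms and is less than $L$. So $h^+(a+1,c)=e$ for some $c\le a+L$. By (3.3), $h^+(a,a+L)=h^+(a,a+L+1)=e$. Hence
$$\delta(a+1,a+L+1)\le\delta(a,a+L+1)=\delta(a,a+L),$$
and $a+1$ is good.

In the same way, the second sum for $\delta(a,a+L-1)$ gives $h^-(c,a+L-1)=e$ for some $c\ge a$. By (3.3), $h^-(a,a+L)=e$. If $a>A$, then also $h^-(a-1,a+L)=e$, and so
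$$\delta(a-1,a+L-1)\le\delta(a-1,a+L)=\delta(a,a+L).$$
Thus every $a\ge A$ is good, and (i) has been obtained along the way.

(ii) For $a+L<c\le b$, the subspace $\mathcal U_{c-L,c}$ supplies all top vectors of $\mathcal U_{a,c}$, by (i). Hence $\mathcal U_{a,c}=\mathcal U_{a,c-1}+\mathcal U_{c-L,c}$, and we use induction on $c$.

(iii) For $c>a$ we have $D_1\mathcal U_{c,c+L}\subset\mathcal U_{c-1,c+L+1}\subset\mathcal N_a$, by (ii). Conversely, by (i) and Lemma 3.2(iii), $D_1\mathcal U_{a+1,a+1+L}$ supplies all bottom vectors of $\mathcal U_{a,a+L+2}$. So each element of $\mathcal U_{a,a+L}$ differs from an element of $D_1\mathcal N_{a+1}$ by an element of $\mathcal U_{a+1,a+L+2}$. The latter space lies in $\mathcal N_{a+1}$ by (ii).

(iv) We have $\mathcal U_{c+1,c+L}\subset\mathcal U_{c,c+L}$. So $\mathcal N_a$ is spanned by $\mathcal U_{a,a+L}$ together with, in each degree $\ge a+L$, a set of $e$ elements with independent top vectors. ∎

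*Proof of Theorem 2.5.* Proposition 2.4 gives (c)⇒(a), and (a)⇒(b) and (d)⇒(c) are immediate.

Assume (c). Transposing (2.2) and using skew symmetry gives $\nu\equiv R_2(x)R_1(y)\mu$. Hence $S=R_2/R_1$ is self-adjoint, and (d) holds with $R=R_1$.

If $\mu$ is not exceptional, then $S$ is constant and can be absorbed in $R=\pi/\sigma$. The passage $\mu\to\mu^\pi\to\nu^\sigma\to\nu$ then consists of steps (C), (U) and (G), in this order, up to a constant factor. Here we use that a skew form of finite rank is a sum of skew forms of rank two.

It remains to prove (b)⇒(c). By Lemma 3.1, $\mathcal U_{2n,2n+J}$ contains an element of nonzero value.

*Step 1: relations of bounded length exist at arbitrarily high levels.* Put
$$M_0=J,\qquad M_{j+1}=s(M_j+1)+3,\qquad A_0=2n,\qquad A_{j+1}=A_j-M_{j+1}.$$
By induction $M_j+5\le(J+5)s^j$. Hence $A_s\ge2n-2(J+5)s^s\ge0$.

Let $e_j$ be the maximum of $h^\pm(a,b)$ over $a\ge A_j$ and $b\le a+M_j$. Then $1\le e_0\le\dots\le e_s\le s$, so $e_j=e_{j+1}$ for some $j<s$. Lemma 3.5 applies with $e=e_j$, $M=M_j$ and $A=A_{j+1}$.

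The map $\operatorname{val}$ is nonzero on $\mathcal N_{2n}$ and commutes with $D_1$. By Lemma 3.5(iii) it is nonzero on $\mathcal N_a$ for every $a\ge2n$. So, for a fixed $L$ and arbitrarily large $a$, the space $\mathcal U_{a,a+L}$ contains an element of nonzero value.

*Step 2: the relations at high levels span a space independent of time.* We now choose the parameters afresh. Put
$$e=\max_{M}\ \limsup_{a\to\infty}\ \max_{b\le a+M}\ \max\{h^+(a,b),h^-(a,b)\}.$$
By Step 1, $1\le e\le s$. Fix an $M$ attaining the maximum and let $L=e(M+1)+1$. Lemma 3.5 applies for large $A$. By its part (ii) and the definition of $e$,
$$\text{for each fixed } K,\qquad \mathcal U_{a,a+K}\subset\mathcal N_a\quad\text{for all large } a.\tag{3.4}$$

We claim that $H_k\mathcal N_{a+1}\subset\mathcal N_a$ for all $k$ and all $a\ge A$. For fixed $k$ and large $a$, this follows from Lemma 3.2 and (3.4). If it holds with $a+1$ in place of $a$, then Lemma 3.5(iii) gives
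$$H_k\mathcal N_{a+1}=H_k\mathcal N_{a+2}+D_1H_k\mathcal N_{a+2}\subset\mathcal N_{a+1}+D_1\mathcal N_{a+1}=\mathcal N_a .$$
The claim follows by downward induction.

Let $\mathcal Y$ be the $\mathcal K(z)$-span of $\mathcal N_{A+1}$. By the claim and Lemmas 3.5(iv) and 3.3(i), its dimension over $\mathcal K(z)$ is at most $e$. For $a>A$, the space $\mathcal U_{a,a+L}$ contains $e$ elements with independent top vectors, and these are independent over $\mathcal K(z)$. So $\mathcal Y$ has dimension $e$ and is spanned by each such $\mathcal U_{a,a+L}$.

For fixed $k$ and large $a$, (3.4) gives $D_k\mathcal U_{a,a+L}\subset\mathcal Y$. By Lemma 3.3(ii), the reduced echelon basis $\xi^1,\dots,\xi^e$ of $\mathcal Y$ lies in $\mathbb C(z)^s$.

*Step 3: reduction to Proposition 3.4.* Let $K=eL$ and let $a$ be large. Then $\mathcal U_{a,a+K}\subset\mathcal Y$, and its dimension is at least $e(K-L+1)$ by Lemma 3.5(i). Each coordinate ranges over a window of dimension $K$. Setting $e-1$ of the pivot coordinates to zero therefore leaves a space of dimension at least
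$$e(K-L+1)-(e-1)K=e>0 .$$
So $\mathcal U_{a,a+K}$ contains a nonzero multiple of each $\xi^j$.

Take two nonzero coordinates of $\xi^j$, and write their ratio as $\pi_1/\sigma_1$ in lowest terms. The corresponding components of this multiple are $\pi_1f$ and $\sigma_1f$, where $f$ is a nonzero polynomial with $\deg f<a+K<2a-2$. Proposition 3.4 gives the following statement.

(∗) *If two nonzero coordinates of $\xi^j$ belong to the products $\mu',\mu''\in\{\mu,\nu\}$ and have ratio $R_1$, then $\mu''\equiv R_1(x)R_2(y)\mu'$ for some nonzero rational $R_2$.*

By Step 1 and (3.4), $\operatorname{val}$ is nonzero on $\mathcal Y$, hence on some $\xi^j$. This $\xi^j$ has a nonzero coordinate belonging to $\mu$ and one belonging to $\nu$. Now (∗) gives (2.2), which is (c). ∎

## 4 The shortest contiguous relations

We now show that the lengths in Proposition 2.4 cannot be reduced, for any pair of products. Common factors of $\pi_1,\sigma_1$, or of $\pi_2,\sigma_2$, can be cancelled in (2.2), so we assume that both pairs are coprime.

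**Theorem 4.1.** *Let $\mu,\nu$ be regular, let (2.1) have finite rank $r$, and let $N,N^*$ be as in Proposition 2.4. Fix integers $c$, $d\ge0$ and $J,J^*\ge1$. Consider the windows $V=V_{a,a+J}$ of $\mu^\rho$ and $V^*=V^*_{a+c,a+c+J^*}$ of $\nu^\rho$. Assume one of the following.*

(i) *$\sigma_1V\cap\pi_1V^*\ne0$ for all large $a$ and all admissible $\rho$.*

(ii) *$\mu$ is not exceptional, and $\bigl(\sum_{i\le d}z^iV\bigr)\cap\bigl(\sum_{i\le d}z^iV^*\bigr)\ne0$ for all large $a$ and all admissible $\rho$.*

*Then $J\ge N$ and $J^*\ge N^*$.*

In particular, let $\mu$ be non-exceptional, and let $\nu^\sigma-\mu^\pi$ have rank $r$ with $\pi,\sigma$ coprime. Then the least number of terms on each side is exactly
$$\deg\pi+\deg\sigma+r+1,$$
and coefficients of higher degree do not lower it. Before the proof we note a uniqueness property.

**Lemma 4.2.** *If $\mu$ is not exceptional and $R_1(x)R_2(y)\mu\equiv\mu$ with nonzero rational $R_1,R_2$, then $R_1$ and $R_2$ are constant.*

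*Proof.* Put $T=1/R_2$. Then $R_1(x)\mu\equiv T(y)\mu$, and transposition gives $T(x)\mu\equiv R_1(y)\mu$. Hence $R_1+T$ and $R_1T$ are self-adjoint, and therefore constant. ∎

*Proof of Theorem 4.1.* By Lemma 3.1 we may work over $\mathcal K$. Assume (i), and put
$$\mathcal F(a,a^*)=\{f:\ \mu_t(\pi_1f,P_{a+m_2})=\nu_t(\sigma_1f,P_{a^*+l_2})=0\},\qquad \mathcal F_a=\mathcal F(a,a).$$

The form $\omega_t$ has rank exactly $r$: its rank is at most that of $\omega$, and it specializes to $\omega$. The space $\mathcal G$ contains the pairs in (3.2) for our $\pi_2,\sigma_2$, so by Proposition 3.4(ii) it consists of them. For large $a$ and $a^*$, the dependences among the conditions defining $\mathcal F(a,a^*)$ therefore form a space of dimension $\min(a,a^*)-r$. Hence
$$\operatorname{codim}\mathcal F(a,a^*)=\max(a,a^*)+\kappa,\qquad \kappa=m_2+l_2+r .$$
In particular $\mathcal F(a,a^*)=\mathcal F_{\max(a,a^*)}$.

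The relations in (i) have the form $v=\pi_1f$, $v^*=\sigma_1f$. If $J<N$ or $J^*<N^*$, it follows that for every large $a$ the space $\mathcal F_a$ contains a nonzero polynomial of degree less than $a+\kappa$.

Take such a polynomial $f$ in $\mathcal F_{a+1}$, so that $\deg f\le a+\kappa$. The $H_kf$ lie in $\mathcal F_a$ and include every degree $\ge a+\kappa$. Since $\mathcal F_a$ also has a nonzero element of lower degree, its codimension is less than $a+\kappa$. This is a contradiction.

Now assume (ii). Step 2 of the previous proof applies, and for large $a$ our relation is a vector $u\in\mathcal Y$. By (∗), (2.2) and Lemma 4.2, each $\xi^j$ can be rescaled to the form
$$\xi^j=(\pi_1c^j,\ \sigma_1c^{*j}),\qquad c^j,\ c^{*j}\in\mathbb C^{d+1}.$$
The identity $\pi_1\sum_ic_i^jz^i=\sigma_1\sum_ic_i^{*j}z^i$ shows that $c^j$ and $c^{*j}$ determine each other linearly. So the $c^j$ are linearly independent, and so are the $c^{*j}$.

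Write $u=\sum_jg_j\xi^j$ with $g_j\in\mathcal K(z)$. Then $\pi_1g_j$ is a $\mathbb C$-linear combination of the components $v_i\in V$, and $\sigma_1g_j$ is one of the components $v_i^*\in V^*$ or a $\mathbb C$-linear combination of them. Some $g_j$ is nonzero, so $\sigma_1V\cap\pi_1V^*\ne0$ over $\mathcal K$, and the first part of the proof applies. ∎

**Remark 4.3.** In contrast with OPs, (C) and (G) alone do not suffice. Any composition of them and of constant factors gives an exact equality $\nu^\sigma=\mu^\pi$. Suppose that $\mu$ is not exceptional and that $\nu$ is as in (U). Then Lemma 4.2 forces $\pi=\pm\sigma$, so $\alpha$ and $\beta$ must be dependent on the ideal $\sigma\mathbb C[z]$. For general $\alpha,\beta$ there is no such $\sigma$.

## 5 Applications to the discrete Pfaff lattice and random matrices

The Lax pair of [13] in $1+1$ dimension has two halves. The first is (C), which has the local form found in [10]. The second expands the SOPs of $\mu$ in those of $\mu^{z-\lambda}$, with coefficients independent of $z$, and is a full triangular matrix. We can now decide when it has a local replacement valid for all discrete times.

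**Corollary 5.1.** *Let $\mu$ and $\nu=\mu^{z-\lambda}$ be regular. They satisfy a local relation of some size $(J,0)$ at every level if and only if, after an affine change of $z$, one of the forms*
$$(x-y)\mu,\qquad(x+y)\mu,\qquad(xy-1)\mu$$
*has finite rank.*

*Proof.* Apply Lemma 3.1 and Propositions 3.4 and 2.4 with $\pi_1=\sigma_1=1$. The relation exists exactly when $(x-\lambda)(y-\lambda)\mu\equiv R_2(y)\mu$ for some nonzero rational $R_2$. This is equivalent to $x\mu\equiv\chi(y)\mu$ for some rational $\chi$, which must be nonconstant because $\mu\not\equiv0$.

Transposition then gives $y\mu\equiv\chi(x)\mu\equiv\chi(\chi(y))\mu$, so $\chi\circ\chi$ is the identity. Up to affine conjugation, $\chi(y)$ is $y$, $-y$ or $1/y$. Conversely, each of the three conditions provides such a $\chi$. ∎

The cases $(x+y)\mu=0$ and $(xy-1)\mu=0$ are the reductions studied in [8] and [12], respectively.

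Next let $w\ge0$ be a weight on $\mathbb R$ with $0<\int e^{\epsilon|z|}w\,dz<\infty$ for some $\epsilon>0$. The orthogonal and symplectic ensembles have the skew inner products
$$\iint\operatorname{sgn}(y-x)f(x)g(y)w(x)w(y)\,dx\,dy,\qquad \int(fg'-f'g)\,w\,dz .$$
Both are regular by de Bruijn's formulas [5]. Let $w^*$ be a second such weight.

**Corollary 5.2.** *The orthogonal ensembles with weights $w,w^*$ satisfy the conditions of Theorem 2.5 if and only if $w^*=|R|\,w$ almost everywhere for some $R\in\mathbb R(z)$. The symplectic ensembles do so if and only if $w^*=R^2w$ almost everywhere for some $R\in\mathbb R(z)$.*

*Proof.* We use that a function with exponential tails, in this integral sense, is determined by its moments.

In the symplectic case, $w^*=R^2w$ with $R=\pi/\sigma$ gives $\nu^\sigma=\mu^\pi$. Conversely, we have $\omega(f,g)=\int(fg'-f'g)W_1+\int fg\,W_0$, where
$$W_1=\sigma_1\sigma_2w^*-\pi_1\pi_2w,\qquad W_0=(\sigma_1\sigma_2'-\sigma_1'\sigma_2)w^*-(\pi_1\pi_2'-\pi_1'\pi_2)w .$$
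A form $\int fg\,W$ of finite rank has a nonzero polynomial in its kernel, so $W=0$. If $\omega\equiv0$, apply this first to $(y-x)\omega=2\int fg\,W_1$ and then to $\omega$. We get $W_1=W_0=0$. Hence $w^*=R_1R_2w$ and $R_1'/R_1=R_2'/R_2$, so $w^*=R^2w$. The function $R$ is real because $R^2\ge0$ on a set of positive measure.

In the orthogonal case, let $w^*=|R|w$ with $R=\pi/\sigma$, and put $\varepsilon=\operatorname{sgn}R$. Divide $\mathbb R$ into finitely many intervals on which $\varepsilon$ is constant. The function $\operatorname{sgn}(y-x)(\varepsilon(x)\varepsilon(y)-1)$ is constant on each product of two of them. Hence $\nu^\sigma\equiv\mu^\pi$.

Conversely, $\omega$ has the kernel $\operatorname{sgn}(y-x)G(x,y)$, where
$$G=\sigma_1(x)\sigma_2(y)w^*(x)w^*(y)-\pi_1(x)\pi_2(y)w(x)w(y).$$
If $\omega\equiv0$, then $\omega(f,g)=\sum_i\omega(f,g_i)\omega(f_i,g)$ for finitely many polynomials $f_i,g_i$. So the kernel equals, almost everywhere, a finite sum $F$ of products of a function of $x$ and a function of $y$. Regard $G$ and $F$ as constant bilinear forms in two finite-dimensional vector functions $\mathbf a(x)$ and $\mathbf b(y)$. For an interval $I$, let $X(I)$ and $Y(I)$ be the smallest subspaces containing almost all values of $\mathbf a$ and $\mathbf b$ on $I$.

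By finite dimensionality, each point $c\in[-\infty,\infty]$ has one-sided neighbourhoods $I$ such that $X$ and $Y$ do not change when $I$ shrinks towards $c$. Cut such an $I$ at a point close enough to $c$. Both pieces then have the same spaces $X,Y$ as $I$. Placing $x$ in one piece and $y$ in the other, in both orders, shows that $G-F$ and $G+F$ vanish on $X(I)\times Y(I)$. Thus $G=0$ almost everywhere on $I\times I$.

By compactness, finitely many such intervals cover $\mathbb R$ up to a finite set. On each of them, either $w=w^*=0$ almost everywhere, or $w^*=c_IR_1w=c_I^{-1}R_2w$ for a constant $c_I$. In the latter case $c_I^2=R_2/R_1$, which does not depend on $I$. So $R=c_IR_1$ is well defined up to sign. It is real, and $w^*=|R|w$. ∎

In both cases the proof shows that $R_2/R_1$ is constant. Taking $w^*=w$, $R_1=S$ and $R_2=1/S$, we see that these ensembles are never exceptional. So Theorem 4.1(ii) applies to them, and by Corollary 5.1 their Lax pair in $1+1$ dimension has no local form in the above sense. The factor $|z-\lambda|$, with $\lambda$ real, gives a local transformation of every orthogonal ensemble and of no symplectic ensemble.

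## 6 Concluding remarks

We have determined all pairs of SOP families that are connected by a finite-term relation along the discrete Pfaff lattice. The skew-Christoffel transformation of [13] is one of three generators, and further transformations occur only when a nonconstant rational function is self-adjoint modulo finite rank.

Two quantitative points are left open. First, the threshold in Theorem 2.5(b) has the correct linear order in $J$, since the windows $V_{2n,2n+J}$ and $V^*_{2n,2n+J}$ always meet when $J>2n$, but we do not claim that its dependence on $d$ is optimal. Second, for exceptional products, Theorem 4.1 gives the least length for each admissible choice of the multipliers $\pi_1,\sigma_1$, but not the minimum over all relations with polynomial coefficients.
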